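\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Squeezed Phonon States beyond the Pump-Noise Limit:\\
Approaching Heisenberg Scaling with Raman Pulses Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a three-phonon parametric process, the quantum noise of a coherent pump with $N$ phonons stops the squeezing at a variance of order $N^{-1/2}$. We show that this limit is overcome by dividing the same Raman drive into a sequence of classical pulses. For every $\eta>0$, a number of pulses independent of $N$ gives a variance of order $N^{-1+\eta}$. On resonance, longer sequences give $N^{-1}\exp[O((\ln\ln N)^2)]$. No sequence can go below order $N^{-1}$. The proof uses no mean-field or short-time approximation for the phonons, and allows thermal initial states and finitely many competing decay channels.
\end{abstract}
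\maketitle

{\it Introduction.}---Squeezed states have less noise than the vacuum in one quadrature, which makes them useful for precision measurements with light and with mechanical motion. Hu and Nori \cite{HN} proposed to squeeze lattice vibrations by letting a Raman-driven optical phonon decay into pairs of acoustic phonons. They replaced this pump mode by its mean field, dropped the competing decay channels, and obtained the squeezing factor at short times. The process has since been observed in bismuth \cite{Bi}, and the same coupling has been realized with single quanta in an ion crystal \cite{Ding}.

With a quantized pump the noise reduction does not continue indefinitely \cite{HZ,CB,KFD}. For a coherent pump of $N$ quanta and nominal squeezing factor $r$, the variance in vacuum units is approximately $e^{-2r}+e^{2r}/(16N)$. Its minimum is
\begin{equation}
V_{\min}\simeq 1/(2\sqrt N). \label{old}
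\end{equation}
Xing and Ralph \cite{XR} recently recovered this limit from a solution that extends through pump depletion. Other work changes the input to a squeezed pump \cite{sqpump}, or measures the quadrature relative to the evolving pump operator \cite{ZP}. The first requires a nonclassical source. The second concerns a joint observable of pump and signal.

Here we keep the Hamiltonian, the classical drive and the observable of Ref.~\cite{HN}, and only distribute the drive in time. We construct pulse sequences that cancel pump fluctuations and depletion to any chosen order, and we bound the remainder. This raises the exponent in Eq.~(\ref{old}) from $1/2$ to $1-o(1)$, and we show that $1$ is the largest possible. No measurement or feedback is used.

Several ingredients have precedents. Alternating displacements have been used to control weakly nonlinear oscillators and increase their squeezing \cite{displ}. Canceling errors with time-stretched copies of a gate comes from dynamically corrected gates \cite{KLV}. Our stretch factors are Uhrig's pulse times \cite{Uhrig}, and our sign reversal is the geometric phase of Chiao and Jordan \cite{CJ}.

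{\it Phonon Squeezed States.}---Consider a pump mode $a$ and $M$ decay channels. Channel $j$ has its own two modes $b_{\pm j}$, and $b_{\pm1}=b_{\pm\bf q}$ are the signal modes. Define
\begin{gather*}
K_-^j=b_jb_{-j},\qquad K_+^j=(K_-^j)^\dagger,\\
K_z^j=(b_j^\dagger b_j+b_{-j}^\dagger b_{-j}+1)/2 .
\end{gather*}
These obey $[K_z,K_\pm]=\pm K_\pm$ and $[K_-,K_+]=2K_z$. The lattice amplitude and its normalized variance are
\[
u=b_{\bf q}+b_{\bf q}^\dagger+b_{-\bf q}+b_{-\bf q}^\dagger,
\qquad V=\langle(\Delta u)^2\rangle/2 ,
\]
so that $V=1$ in the vacuum. The initial state $\rho_0$ is a product of thermal states, with occupation $\bar n\ge0$ in each signal mode. The ideal squeezing operator $\exp[r(K_-^1-K_+^1)]$ multiplies $u$ by $e^{-r}$ and gives $V=(2\bar n+1)e^{-2r}$.

{\it Phonon Parametric Process.}---In a rotating frame, the phonon Hamiltonian of Ref.~\cite{HN} with all channels retained is
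\begin{equation}
H/\hbar=\sum_j\delta_jK_z^j+i\sum_jg_j(a^\dagger K_-^j-aK_+^j). \label{H}
\end{equation}
Here $\delta_j$ is the detuning of pair $j$ from the pump. Phases are absorbed into the modes so that $g_j>0$, and we write $g=g_1$. We evaluate $u$ in this frame. The laboratory amplitude equals $\pm u$ twice per period.

Channels with equal $g_j$ form a {\it class}. We assume that $\delta_j$ is constant on each class, as it is for channels related by symmetry. The competing channels need not be weak. Our target is
\[
S(r)=\exp\Big[r\sum_{j:\,g_j=g}(K_-^j-K_+^j)\Big],
\]
which squeezes the signal class and leaves all other modes unchanged.

A short Raman pulse of classical light applies the displacement $\exp(\kappa a^\dagger-\kappa^*a)$. These pulses are our only control, and $H$ is never switched off. We allow sequences with
\begin{equation}
\sum_l|\kappa_l|\le\sqrt N . \label{budget}
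\end{equation}
Spending this whole budget on one pulse gives the coherent pump of Eq.~(\ref{old}).

The Hamiltonian conserves $Q=a^\dagger a+\sum_jK_z^j$, whose eigenspaces are finite dimensional. All propagators below therefore preserve the vectors whose number moments are all finite, and we calculate on these vectors. The positive constants $C,c$ may change from line to line, and depend only on $H$ and $\rho_0$. Constants $C_k$ may also depend on an order $k$.

{\it Limits on Any Pulse Sequence.}---The operator $b_{\bf q}^\dagger b_{\bf q}-b_{-\bf q}^\dagger b_{-\bf q}$ commutes with the state at all times. Hence $\langle u\rangle=0$ and $\langle u^2+p^2\rangle=8\langle K_z^1\rangle$, where $p$ is the conjugate quadrature with $[u,p]=4i$. The uncertainty relation gives $V\ge1/(4\langle K_z^1\rangle)$. Since $|\langle a\rangle|^2\le\langle Q\rangle$, a pulse raises $\langle Q\rangle^{1/2}$ by at most $|\kappa|$. With $Q_0={\rm Tr}\,\rho_0Q$, we obtain the Heisenberg bound
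\begin{equation}
V\ge\frac{1}{4(\sqrt N+\sqrt{Q_0})^2}. \label{HL}
\end{equation}

We also need the tail of $Q$. Start from a vector with $Q\le m$ and expand the evolution in a Dyson series in the pulses. Terms of order below $m$ remain in $Q\le2m$. The remainder has norm at most $(2\sqrt{2mN})^m/m!$, which is below $e^{-m}$ for $m\ge8e^4N$. The tail of $\rho_0$ is exponential, so at all times
\begin{equation}
{\rm Prob}(Q>2m)\le Ce^{-cm},\qquad m\ge8e^4N. \label{tail}
\end{equation}
In particular $\langle u^4\rangle\le C\langle Q^2\rangle\le CN^2$.

Finally, $d\langle K_z^1\rangle/dt=-g\langle a^\dagger K_-^1+aK_+^1\rangle$. In the number basis, the absolute row sums of the last operator are at most $2\sqrt Q K_z^1$. Thus $d\langle K_z^1\rangle/dt\le2g\langle\sqrt QK_z^1\rangle\le Cg\sqrt N\langle K_z^1\rangle$, by Eq.~(\ref{tail}) and $1/2\le K_z^1\le Q$. The pulses do not change $K_z^1$, so a sequence of duration $T$ obeys
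\begin{equation}
V\ge c\,e^{-Cg\sqrt N\,T}. \label{speed}
\end{equation}

{\it Pulse Sequences and Their Symmetries.}---Write the sum of the displacements applied so far as $w/\epsilon$, and use the time $s=gt/\epsilon$. A sequence is then a piecewise constant function $w(s)$ with $|w|\le1$. A last pulse returns $w$ to zero. If there are $J$ segments in all, the choice
\begin{equation}
\epsilon=2J/\sqrt N \label{eps}
\end{equation}
satisfies Eq.~(\ref{budget}). Up to a phase, the exact propagator is generated by $A(w)+\epsilon Y+d$, where
\begin{gather*}
A(w)=\sum_j\gamma_j(w^*K_-^j-wK_+^j),\\
Y=\sum_j\gamma_j(a^\dagger K_-^j-aK_+^j),
\end{gather*}
$\gamma_j=g_j/g$, and $d=-i(\epsilon/g)\sum_j\delta_jK_z^j$. Mean-field theory discards $\epsilon Y$, which contains both the pump noise and the depletion. We will cancel it, first for $d=0$.

Let $U(\epsilon)$ be the propagator of a sequence, and let $R=\exp(i\pi\sum_jK_z^j)$. Conjugation by $R$ reverses the signs of both $A$ and $Y$. Checking one segment at a time, we find three exact rules:
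\begin{equation}
\begin{array}{ll}
w(s)\to w(s/\lambda)/\lambda: & U\to U(\lambda\epsilon),\\
w\to-w: & U\to R\,U(-\epsilon)R^{-1},\\
\text{reversed order}: & U\to R\,U(\epsilon)^{-1}R^{-1}.
\end{array} \label{rules}
\end{equation}
We stretch only by $\lambda\ge1$, which preserves $|w|\le1$. The operator $R^2$ is the parity of the decay modes up to a sign. It commutes with all generators and with $\rho_0$, so we omit powers of $R^2$ from now on.

At $\epsilon=0$, the commutator $[A(1),A(i)]$ is proportional to $\sum_j\gamma_j^2K_z^j$. Repeated commutation with it produces $A(1)$ and $A(i)$ with $\gamma_j$ replaced by any odd power of $\gamma_j$. By the Vandermonde determinant, these separate the classes. The $A(w)$ thus generate a group $G$ with one factor $SU(1,1)$ per class. Because $A(-w)=-A(w)$, every element of $G$ equals $U(0)$ for some finite sequence.

We fix two basic sequences. The first is a {\it flip}, with $U(0)=R$. The second has $U(0)=S(x)$ and is built from
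\[
S(x)=e^{xA(1)/2}R'e^{xA(1)/2}R'^{-1},
\]
where $R'\in G$ is the part of $R$ acting outside the signal class. It has at most $C$ segments and duration at most $x+C$.

For a single class the second sequence can be one segment, and a flip takes four. Choose $w=e^{3\pi il/4}$ for $l=0,1,2,3$, each for a time $s_0$ with $\cosh s_0=2\cos(\pi/8)$. Then $U(0)=R^3X^4$, where $X=e^{-3\pi i\sum_jK_z^j/4}e^{s_0A(1)}$. As a $2\times2$ matrix, $X$ has trace $2\cosh s_0\cos(3\pi/8)=\sqrt2$. Hence $X^4$ is the central element $R^{-2}$, and $U(0)=R$.

{\it Cancellation of Pump Fluctuations.}---Write $U(\epsilon)=U(0)E(\epsilon)$. For now we treat the Dyson series of $E$ as a formal power series whose coefficients are polynomials in the phonon operators. For $n\ge2$, put
\[
\lambda(\varphi)=\frac{\sin^2(\varphi/2)}{\sin^2(\pi/2n)},
\qquad \lambda_j=\lambda(j\pi/n).
\]
Then $1\le\lambda_j\le n^2$ for $1\le j\le2n-1$. Every series with $E(0)=1$, even with noncommuting coefficients, satisfies
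\begin{equation}
E(\lambda_1\epsilon)E(\lambda_2\epsilon)^{-1}\cdots E(\lambda_{2n-1}\epsilon)=1+O(\epsilon^n), \label{UDD}
\end{equation}
where the exponents alternate. This is a product form of the universality of Uhrig's sequence, proved by Yang and Liu \cite{Uhrig}.

For a direct proof, consider
\[
\Pi(\varphi)=\prod_{j=0}^{2n-1}
E\big(\lambda(\varphi+j\pi/n)\,\epsilon\big)^{(-1)^{j+1}} .
\]
Its coefficient $\Pi_m$ of $\epsilon^m$ is a trigonometric polynomial of degree at most $m$. Suppose that the first nonzero $\Pi_m$ with $m\ge1$ has $m<n$. Shifting $\varphi$ by $2\pi/n$ permutes the factors cyclically. This conjugates $\Pi$ by a series with constant term $1$, and so leaves $\Pi_m$ unchanged. Having period $2\pi/n$ and degree below $n$, $\Pi_m$ is constant. At $\varphi=\pi/2n$, however, factors $j$ and $2n-1-j$ are inverses, and the product telescopes to $1$. So $\Pi_m=0$, a contradiction. Setting $\varphi=0$ gives Eq.~(\ref{UDD}).

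Equation~(\ref{UDD}) requires inverse propagators. By Eq.~(\ref{rules}) these require an accurate $R$, but the flip is itself disturbed by $\epsilon Y$. We therefore correct the flip first.

Say that a flip has order $k$ if its propagator is $RE(\epsilon)$ with $E=1+O(\epsilon^k)$. The basic flip has order $1$. From any flip, the rules (\ref{rules}) give sequences with propagators
\[
R\,E(\lambda\epsilon)^{\pm1}\quad\text{and}\quad E(-\epsilon)^{\pm1}R .
\]
Take $n=2k$ and alternate the two kinds:
\begin{multline*}
[RE(\lambda_1\epsilon)]\,[E(-\epsilon)R]\,[RE(\lambda_2\epsilon)^{-1}]\\
\times[E(-\epsilon)^{-1}R]\cdots[RE(\lambda_{2n-1}\epsilon)].
\end{multline*}
All factors $R$ except the first occur in adjacent pairs and drop out. The other factors are $1+O(\epsilon^k)$, so they commute modulo $\epsilon^{2k}$. The $2n-2$ factors $E(-\epsilon)^{\pm1}$ cancel each other, and Eq.~(\ref{UDD}) applies to the rest. The product is a flip of order $2k$.

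Each doubling multiplies the number of segments and the duration by at most $4n^3=32k^3$. Let $F_k$ denote any bound of the form $\exp[C\ln^2(2k)]$. For every power of two $k$, we obtain a flip of order $k$ whose number of segments and duration are at most $F_k$.

Now let $W(\epsilon)=S(x)E(\epsilon)$ be the propagator of the basic squeezing sequence. Stretch this sequence by $\lambda$, reverse it, and place it between two flips of order $k$. By Eq.~(\ref{rules}), the result is $W(\lambda\epsilon)^{-1}[1+O(\epsilon^k)]$. Use these sequences for the inverses in
\[
W(\lambda_1\epsilon)W(\lambda_2\epsilon)^{-1}\cdots W(\lambda_{2k-1}\epsilon),
\]
now with $n=k$. The inner factors $S(x)^{\pm1}$ cancel. Equation~(\ref{UDD}) then gives a {\it block} with propagator
\begin{equation}
B=S(x)\,[1+O(\epsilon^k)]. \label{block}
\end{equation}
It has at most $F_k$ segments and duration at most $F_k(1+x)$. The full sequence repeats it $L$ times, with $x=r/L$ and $0\le r\le\frac12\ln N$.

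Let $U_0(s)$ be the mean-field propagator up to time $s$ within a block. After each completed basic sequence it equals $R^m$ or $R^mS(x)$ for some integer $m$. Stretching does not alter the path followed in $G$. The Bogoliubov coefficients of $U_0(s)$ are therefore at most $Ce^{Cx}$, independently of $k$.

{\it Detuned Channels.}---For fixed $k$, Eq.~(\ref{block}) can also be achieved when $d\ne0$. We treat $d$ as a parameter independent of the formal variable $\epsilon$. It lies in the Lie algebra of $G$, because $\delta_j$ is constant on classes.

The operators $\epsilon UYU^{-1}$ with $U\in G$ generate, modulo $\epsilon^k$, a finite-dimensional nilpotent Lie algebra $\mathfrak n$. All truncated propagators lie in the Lie group $\mathcal G=G\ltimes\exp\mathfrak n$. Its Lie algebra is generated by the three elements $A(w)+\epsilon Y$ with $w=0,1,i$.

We use the accessibility theorem \cite{Krener}: if elements $X_i$ generate the Lie algebra of a Lie group, then some map $(s_1,\dots,s_m)\mapsto e^{s_mX_{i_m}}\cdots e^{s_1X_{i_1}}$ has surjective differential at a point with all $s_l>0$. Take such a sequence at $d=0$, and follow it by a fixed reversed copy placed between two flips of order $k$. This {\it loop} has propagator $1$ in $\mathcal G$, and its differential in the $s_l$ is still surjective. By the implicit function theorem, for all small $d$ we can tune the $s_l$ to produce any element in a fixed neighborhood of $1$.

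Let $B_d\in\mathcal G$ be the block propagator with detuning. Its generators are bounded and its duration is at most $C_k(1+x)$. The adjoint action of each partial product is thus at most $e^{C_k(1+x)}$ in norm, and $B_0B_d^{-1}$ lies within $|d|\,e^{C_k(1+x)}$ of $1$ in an invariant metric. For fixed $k$ and $L$ we have $|d|=O(N^{-1/2})$ and $x\le(\ln N)/2L$. The distance therefore tends to zero if $L\ge2C_k$.

Following each block by a loop tuned to $B_0B_d^{-1}$ restores Eq.~(\ref{block}), with $d$ now included in $U_0$. The bounds on segments, duration and Bogoliubov coefficients still hold with $F_k$ and $C$ replaced by $C_k$.

{\it Error Estimate.}---Formal cancellation is not yet enough. On a state with $\Lambda$ phonons $\epsilon Y$ can be of size $\epsilon\Lambda^{3/2}$, which is large here. We now show that the true expansion parameter is $\epsilon\sqrt\Lambda$.

Call a product of $l$ creation and annihilation operators a {\it word} of length $l$. The {\it weight} of a linear combination of words is the sum of the absolute values of its coefficients. The interaction $Y(s)=U_0(s)^{-1}YU_0(s)$ is a combination of words of length three, with some weight $y(s)$. Put $h=\epsilon\int y(s)\,ds$. Let $P_\Lambda$ project onto states with at most $\Lambda$ phonons in total. We claim that if $E=1+O(\epsilon^k)$ formally, then for every integer $\Lambda\ge k$ the exact unitary $E$ satisfies
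\begin{equation}
\|(E-1)P_\Lambda\|\le2\Lambda\theta^k,\qquad \theta=22h\sqrt\Lambda . \label{err}
\end{equation}

By unitarity we may assume $\Lambda\theta^k\le1$, so that $\theta\le1$. A word of length $l\le3\Lambda$ has norm at most $(4\Lambda)^{l/2}$ on the range of $P_\Lambda$. Keep the terms $\epsilon^mE_m$ of the Dyson series with $m<\Lambda$. The exact remainder is an ordered integral of $\Lambda$ factors $\epsilon Y(s)$, with a unitary on the left. Its norm on this range is at most
\begin{equation}
h^\Lambda(4\Lambda)^{3\Lambda/2}/\Lambda!\le(8eh\sqrt\Lambda)^\Lambda\le\theta^k . \label{rem}
\end{equation}

For the retained terms, let $E(s)$ be the interaction-picture propagator up to time $s$. Then $E^{-1}\partial_\epsilon E=\int E(s)^{-1}Y(s)E(s)\,ds$. Expanding gives $\sum_{l\ge1}\epsilon^{l-1}Z_l$, with
\[
Z_l=\int_{s_1>\dots>s_l}[\cdots[Y(s_1),Y(s_2)],\dots,Y(s_l)]\,d^ls .
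\]
The hypothesis means that $Z_l=0$ for $l<k$. The commutator of words of lengths $m$ and $3$ is a sum of at most $3m$ words of length $m+1$, with coefficients $\pm1$. Hence $\epsilon^lZ_l$ consists of words of length $l+2$, and its weight is at most
\[
\frac{h^l}{l!}\prod_{m=3}^{l+1}3m=3^{l-1}h^l\,\frac{l+1}{2}\le l\,3^{l-1}h^l .
\]
The recursion $mE_m=\sum_lE_{m-l}Z_l$ gives
\[
E_m=\sum_{\nu\ge1}\ \sum_{l_1+\dots+l_\nu=m}
\frac{Z_{l_1}\cdots Z_{l_\nu}}{l_1(l_1+l_2)\cdots(l_1+\dots+l_\nu)},
\]
with all $l_i\ge k$. Each denominator is at least $\prod_il_i$, and each word has length $m+2\nu\le3\Lambda$. Therefore $\sum_{1\le m<\Lambda}\|\epsilon^mE_mP_\Lambda\|\le\sum_{\nu\ge1}z^\nu$, where
\[
z=\frac{4\Lambda}{3}\sum_{l\ge k}(6h\sqrt\Lambda)^l
\le\frac{4\Lambda\theta^k}{3}\sum_{l\ge1}\Big(\frac3{11}\Big)^l=\frac{\Lambda\theta^k}{2}.
\]
Since $z\le1/2$, the retained terms contribute at most $\Lambda\theta^k$. Adding Eq.~(\ref{rem}) proves Eq.~(\ref{err}).

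{\it Attainable Squeezing.}---Let $\psi_0$ be a purification of $\rho_0$. The actual final state is $\psi=B^L\psi_0$, and the ideal intermediate states are $\phi_l=S(lx)\psi_0$. Write $B=S(x)E$. Telescoping gives
\[
\|\psi-\phi_L\|\le\sum_{l=0}^{L-1}\|(E-1)\phi_l\|,
\]
so only the ideal states need to be controlled. In $\phi_l$ each single mode is thermal, with mean occupation at most $Ce^{2r}$. For $\Lambda=\lceil e^{2r}\ln^2N\rceil$ we thus have $\|(1-P_\Lambda)\phi_l\|\le Ce^{-c\ln^2N}$.

The bounds on a block give $J\le LF_k$ and $h\le\epsilon F_ke^{Cx}$. Equations~(\ref{eps}) and (\ref{err}) now yield
\begin{gather}
\|\psi-\phi_L\|\le2L\big(\Lambda\theta^k+Ce^{-c\ln^2N}\big), \label{master}\\
\theta\le LF_k\,e^{Cr/L}\,e^rN^{-1/2}\ln N . \label{theta}
\end{gather}
With detuning, $F_k$ and $C$ in Eq.~(\ref{theta}) become $C_k$. We make two choices of parameters.

First, fix $0<\eta<1$ and set $e^{2r}=N^{1-\eta}$. Fix a power of two $k\ge25/\eta$. Then fix $L$ large enough for the detuning correction and for $e^{C_kr/L}\le N^{\eta/4}$. For large $N$ we get $\theta\le N^{-\eta/5}$. The number $J$ is independent of $N$, and $T\le\epsilon LC_k(1+x)/g=O(\ln N)/(g\sqrt N)$.

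Second, on resonance, take $L=\lceil\ln N\rceil$ and a power of two $k$ between $5\ln N$ and $10\ln N$. Then $x\le1$ and $LF_k\le\exp[C(\ln\ln N)^2]$. Set $e^{2r}=N/\Phi$, where
\[
\Phi=\exp[C'(\ln\ln N)^2].
\]
For a large enough constant $C'$ we get $\theta\le1/e$, $J+1\le\Phi$ and $g\sqrt N\,T\le\Phi$.

In both cases $\theta^k\le N^{-5}$ and $k\le\Lambda\le N$ for large $N$. Equation~(\ref{master}) then gives $\|\psi-\phi_L\|\le N^{-3}$. The two expectation values of $u^2$ differ by at most $N^{-3}(\|u^2\psi\|+\|u^2\phi_L\|)$, which is $O(N^{-2})$ by Eq.~(\ref{tail}). The final density operator $\rho$ of all modes therefore obeys
\begin{equation}
\begin{gathered}
\|\rho-S(r)\rho_0S(r)^\dagger\|_1\le2N^{-3},\\
V=(2\bar n+1)e^{-2r}+O(N^{-2}).
\end{gathered} \label{result}
\end{equation}

In summary, for fixed $H$ and $\rho_0$, the budget (\ref{budget}), and all sufficiently large $N$, we have proved the following.

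$(i)$ For each $0<\eta<1$, Eq.~(\ref{result}) is attained with $e^{-2r}=N^{-1+\eta}$. The number of pulses is independent of $N$, and the duration is $O(\ln N)/(g\sqrt N)$.

$(ii)$ If all $\delta_j=0$, Eq.~(\ref{result}) is attained with $e^{-2r}=\Phi/N$, using at most $\Phi$ pulses and a time at most $\Phi/(g\sqrt N)$.

$(iii)$ By Eq.~(\ref{HL}), no sequence gives a variance below order $1/N$. By Eq.~(\ref{speed}), the duration in $(i)$ is optimal up to a factor independent of $N$.

{\it Detection Schemes.}---The same pulses provide a phase-sensitive readout, of the squeeze-and-unsqueeze type demonstrated by Burd {\it et al.} \cite{Burd}. Suppose that an impulse shifts $u$ by $\zeta=O(e^{-r})$ at the end of the sequence. Then run the construction again with $S(-x)$ in place of $S(x)$. The ideal intermediate states acquire only bounded displacements, so Eq.~(\ref{master}) still applies. Up to an error $O(N^{-3})$, the final state is $\rho_0$ with $u$ shifted by $e^r\zeta$. A detector that resolves the initial fluctuations can thus resolve $\zeta\sim N^{-1/2+o(1)}$. The width corresponding to Eq.~(\ref{old}) is of order $N^{-1/4}$.

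{\it Discussion.}---After a single pulse, the signal becomes entangled with the pump, and the uncertain pump phase mixes the large quadrature into the small one. This noise is stored in one undamped mode, so it can be refocused. At the end of each block the pump and the competing classes return to their initial states, up to the error bounded above. At zero temperature the signal is left in a nearly pure squeezed state, entangled only within each pair. The coupling remains on, so this state must be used at once or refocused by further blocks with $x=0$.

Our results are asymptotic. The constants are large and unoptimized, and we have not determined the smallest $N$ at which Eq.~(\ref{old}) is surpassed. The resonant single-class sequences are explicit, while the general case uses existence theorems for the basic sequences and the loop. Whether the factor $\Phi$ can be removed remains open.

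The model assumes accurate pulses and finitely many channels. It omits damping, counter-rotating terms and quartic anharmonicity. In mean-field theory a damping rate $\Gamma$ already leaves a variance of order $\Gamma/(g\sqrt N)$, so an advantage can be expected only for $\Gamma\ll g$. The natural setting is therefore a system of discrete, strongly coupled modes such as the ion crystal of Ref.~\cite{Ding}. We make no claim for the decay continuum of a bulk solid.

{\it Conclusions.}---We have shown that classical Raman pulses alone can make the fully quantized three-phonon process act as an ideal squeezer for up to $N^{1-o(1)}$ phonon pairs. For the same total drive, the attainable variance of the lattice amplitude falls from order $N^{-1/2}$ to $N^{-1+o(1)}$, and this exponent is optimal. The argument uses only Eq.~(\ref{H}) and displacements of the pump, so it applies equally to optical and microwave three-wave mixers described by that Hamiltonian.

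\end{document}
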